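\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\F{\mathbb{F}}\def\OO{\mathcal{O}}\def\E{{\sf E}}\def\T{^\top}
\def\eps{\varepsilon}\def\ol{\overline}\def\wt{\widetilde}
\def\Re{\operatorname{Re}}\def\diag{\operatorname{diag}}

\title{\bf Sparse Graphs Whose Eigenvectors All Have\\ Two Nodal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Discrete Nodal Theorem has no counterpart from below, even for
graphs of bounded degree: there are arbitrarily large regular graphs of fixed
degree in which every nonconstant eigenvector of the Laplacian has exactly two
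nodal domains. This answers the graph version of a question of
Hoffmann-Ostenhof in the negative. The graphs can be chosen very close to
expanders, with spectral gap at least the reciprocal of any fixed iterate of the
logarithm of the number $n$ of nodes. With degree $O(5^{\log^*n})$ we obtain
expanders with the same property.
\end{abstract}

\section{Introduction}

The $k$-th eigenfunction of a vibrating string has exactly $k$ nodal domains. In
higher dimensions Courant's Nodal Theorem retains the upper bound, but little is
known in the other direction. Hoffmann-Ostenhof \cite{HO} asked whether the
number of nodal domains must at least be unbounded as we run through the
spectrum. Jung and Zelditch \cite{JZ} found closed $3$-manifolds on which
almost all eigenfunctions have two nodal domains (see \cite{CJLS} for an
extension), and they constructed an eigenbasis of the flat $3$-torus in which
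every nonconstant member has two. To our knowledge, no closed manifold is known
on which the number is bounded over {\it all} eigenfunctions.

In this paper we study the same question for finite simple graphs. For a graph
$G=(V,E)$ and a vector $y\in\R^V$, let $G_y^+$ and $G_y^-$ be the subgraphs
induced by the nodes where $y$ is positive and negative, respectively. Their
connected components are the {\it nodal domains} of $y$. Let
$0=\lambda_1\le\lambda_2\le\dots\le\lambda_n$ be the eigenvalues of the
Laplacian. Upper bounds of Courant's type go back to Fiedler \cite{Fie} and to
Davies, Gladwell, Leydold and Stadler \cite{DGLS}. In particular, if
$0<\lambda_2<\lambda_3$, then an eigenvector of $\lambda_2$ has exactly two
nodal domains. Lov\'asz \cite{Lo} proved that these two domains are weighted
expanders, at a rate given by $\lambda_3-\lambda_2$. Our starting point is the
question of how far up the spectrum their connectivity can persist.

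For graphs with few cycles it cannot persist far, as Berkolaiko \cite{Be}
showed.

\begin{theorem}
If $G$ is connected, $\lambda_k$ is simple, and its eigenvector $y$ has no zero
entry, then $y$ has at least $k-(|E|-|V|+1)$ nodal domains.
\end{theorem}

For dense random graphs it persists to the end. By work of Dekel, Lee and Linial
\cite{DLL}, Arora and Bhaskara \cite{AB}, and Nguyen, Tao and Vu \cite{NTV},
every eigenvector of the adjacency matrix of $G(n,1/2)$ but the first has two
nodal domains, with high probability. Bounded degree appears to be different. A
node, or a small cluster, has a fixed number of neighbors, and one expects a
positive proportion of the clusters to be surrounded by the opposite sign. Elon
\cite{El} developed this prediction for random regular graphs. For the same
graphs, Ganguly, McKenzie, Mohanty and Srivastava \cite{GMMS} proved that the
eigenvectors of highest energy have at least $n/(\log n)^{O(1)}$ nodal domains.

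We show that bounded degree does not force even a third nodal domain in any
eigenvector, and that this remains so for graphs that are very nearly expanders.
The result holds for every vector of every eigenspace, so no choice of basis is
involved. We do not settle the question for manifolds, and we do not know whether
bounded degree can be combined with a spectral gap bounded away from zero.

Two ideas are borrowed. That a cyclic symmetry can tie nodal domains together is
the mechanism of Jung and Zelditch. Building expanders by repeated random lifts
is due to Bilu and Linial \cite{BL}, and cyclic lifts of exponential order were
studied by Agarwal, Chandrasekaran, Kolla and Madan \cite{ACKM}. The additional
difficulty here is that a single coincidence of eigenvalues could ruin the
conclusion. We exclude coincidences by a $p$-adic perturbation argument.

\section{The main result}

We call a connected graph {\it binodal}, if every nonconstant real eigenvector
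$y$ of its Laplacian has exactly two nodal domains. Since $y$ takes both signs
and can be replaced by $-y$, it suffices to check that $G_y^+$ is always
connected. Our graphs will be regular, so the adjacency matrix has the same
eigenvectors. We write $\log^{(r)}$ for the $r$-th iterate of the natural
logarithm, and $\log^*n$ for the least $r$ with $\log^{(r)}n\le1$.

\begin{theorem}\label{THM:MAIN}
There is an absolute constant $C$ for which the following hold, where $n$
denotes the number of nodes.

\smallskip

{\rm(a)} For every $r\ge1$ there is a $d\le C5^r$ and there are infinitely many
binodal $d$-regular graphs with $\lambda_2\ge1/\log^{(r)}n$.

\smallskip

{\rm(b)} There are infinitely many binodal regular graphs whose degree $d$
satisfies $d\le C5^{\log^*n}$, and for which $\lambda_2\ge d/25$.
\end{theorem}

The proof is inductive, and it carries along some arithmetic information. Let
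$P_\lambda$ be the orthogonal projection onto the eigenspace of $\lambda$, and
for two nodes $b,b'$ put
\[
c_\lambda(b,b')=\frac{P_\lambda(b,b')^2}{P_\lambda(b,b)P_\lambda(b',b')},
\]
if the denominator is nonzero. If the complexified eigenspace is spanned by two
orthogonal vectors $F$ and $\ol F$, then $P_\lambda(b,b')$ is proportional to
$\Re(F_b\ol{F_{b'}})$, and so
\begin{equation}\label{EQ:ANGLE}
c_\lambda(b,b')=\cos^2(\arg F_b-\arg F_{b'}).
\end{equation}
Set $\zeta_q=e^{2\pi i/q}$. We call a connected $d$-regular graph on $m$ nodes
{\it tame}, if it has the following properties.
\begin{itemize}
\item[(T1)] The number $d+7$ is not an eigenvalue of the Laplacian.

\item[(T2)] There is a set $U$ of at least $9m/10$ nodes that induces a
    connected subgraph and contains a neighbor of every other node, such that
    $P_\lambda(b,b)\ne0$ for all $b\in U$ and all eigenvalues $\lambda$.

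\item[(T3)] Every eigenvalue is simple or double. For every double eigenvalue
    $\lambda$ there are nodes $b_1,b_2$ and a prime divisor $q$ of $m$ such
    that $c_\lambda(b_1,b_2)$ is an irrational element of $\Q(\zeta_q)$.
\end{itemize}

The first lemma enlarges a graph enormously, at a constant factor in the degree
and with almost no loss in the normalized spectral gap.

\begin{lemma}\label{LEM:LIFT}
There is an $m_0$ with the following property. If $G$ is a tame binodal
$d$-regular graph on $m\ge m_0$ nodes and $d\ge1000$, then there is a tame
binodal $(5d+6)$-regular graph $G'$ on at least $\exp(m^{1/3})$ nodes such that
\begin{equation}\label{EQ:GAP}
\lambda_2(G')\ge\min\Big\{\frac d4,\
5\Big(1-\frac4{\sqrt d}\Big)\lambda_2(G)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ and $L=dI-A$ be the adjacency matrix and the Laplacian of $G=(V,E)$. All
asymptotic statements refer to $m\to\infty$ and are uniform in $G$. Put
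$X=\exp(m^{1/3})$. We will choose a prime $p\in(X/2,X]$, and then choose
$a_b\in\F_p$ $(b\in V)$ independently and uniformly at random. The graph $G'$
has node set $V\times\F_p$, and $(b,x)$ is adjacent to
\begin{align*}
(b,x+s)&\qquad\text{for } s\in\{\pm a_b,\pm2a_b,\pm3a_b\},\\
(b',x+s)&\qquad\text{for } bb'\in E,\ s\in\{0,\pm a_b,\pm a_{b'}\}.
\end{align*}
With probability $1-o(1)$, the elements $\pm a_b$ are distinct and nonzero. Then
$G'$ is a simple $(5d+6)$-regular graph on $mp\ge X$ nodes, and each {\it fiber}
$\{b\}\times\F_p$ is traversed by the cycle $x\to x+a_b$.

Write $\zeta=\zeta_p$. For $k\in\F_p$, the Laplacian of $G'$ maps the vector
$\psi_b\zeta^{kx}$ to $(L_k\psi)_b\zeta^{kx}$, where $L_k=L_{-k}$ is the real
symmetric matrix given by
\begin{equation}\label{EQ:LK}
\begin{aligned}
L_k(b,b)&=5d+6-\sum_{j=1}^3 2\cos\frac{2\pi jka_b}p,\\
L_k(b,b')&=-1-2\cos\frac{2\pi ka_b}p-2\cos\frac{2\pi ka_{b'}}p\qquad(bb'\in E),
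\end{aligned}
\end{equation}
with zeros elsewhere. Thus the spectrum of $G'$ is the union of the spectra of
the matrices $L_k$, and $L_0=5L$.

\medskip

\noindent{\it The choice of the prime.} For an eigenvalue $\lambda$ of $L$, let
$N_\lambda=\prod(L-\lambda'I)$, where $\lambda'$ ranges over the other distinct
eigenvalues. Then $P_\lambda=N_\lambda/\prod(\lambda-\lambda')$. Make a list of
all nonzero numbers of the forms
\begin{gather*}
\lambda-\lambda',\qquad d+7-\lambda,\qquad N_\lambda(b,b),\\
N_\lambda(b,b')^2N_{\lambda'}(b,b)N_{\lambda'}(b',b')
-N_{\lambda'}(b,b')^2N_\lambda(b,b)N_\lambda(b',b').
\end{gather*}
These are $O(m^4)$ algebraic integers of degree at most $m^2$. Algebraic
conjugation permutes the eigenvalues, which lie in $[0,2d]$, so all conjugates
of the listed numbers have absolute value at most $(2m)^{5m}$. Hence at most
$m^8$ primes divide the norm of some listed number.

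Since $m=(\log X)^3$, the Siegel--Walfisz Theorem \cite[Chapter 22]{Da} shows
that every reduced residue class modulo $m$ contains
$(1+o(1))X/(2\varphi(m)\log X)$ primes in $(X/2,X]$. So we can choose $p$ in this
interval so that it divides none of these norms, and it is a primitive root
modulo every prime divisor of $m$.

Let $\OO$ be the localization of the ring of all algebraic integers at a maximal
ideal containing $p$. This is a valuation ring, whose residue field is the
algebraic closure $K$ of $\F_p$. We denote reduction to $K$ by a tilde. All
listed numbers are units of $\OO$. Therefore $P_\lambda$ has entries in $\OO$,
and its nonzero diagonal entries are units.

Moreover, the number $c=c_\lambda(b_1,b_2)$ in (T3) satisfies
\begin{equation}\label{EQ:FROB}
\wt c^{\,p}\ne\wt c.
\end{equation}
Indeed, let $\sigma$ be the automorphism $\zeta_q\mapsto\zeta_q^p$ of
$\Q(\zeta_q)$. This is the Frobenius automorphism at $p$, so $\sigma(c)$ reduces
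to $\wt c^{\,p}$. It generates the Galois group, so $\sigma(c)\ne c$. Extending
$\sigma$ to all algebraic numbers, we have
$\sigma(c)=c_{\sigma(\lambda)}(b_1,b_2)$. So $c-\sigma(c)$ is a listed number
divided by a product of listed numbers, and hence it is a unit.

\medskip

\noindent{\it Separating the eigenvalues.} Let $D=\diag(a_b^2:~b\in V)$. The
symmetric idempotent matrix $\wt P_\lambda$ has the same rank as $P_\lambda$.
Let $M_\lambda\subseteq K^V$ be its range, and let $T_\lambda$ be the
restriction of $\wt P_\lambda D$ to $M_\lambda$.

\begin{claim}\label{CL:1}
With probability $1-o(1)$, the following hold for every $\lambda$. The
eigenvalues of $T_\lambda$ are nonzero, no two distinct ones have their ratio in
$\F_p$, and no eigenvector of $T_\lambda$ vanishes at a node of $U$.
\end{claim}

We show that this follows if $O(m^2)$ nonzero polynomials of degree at most $4$
in the variables $w_b=a_b^2$ do not vanish. Each of them vanishes with
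probability at most $8/p$ by the Schwartz--Zippel Lemma, so this will suffice.

Write $P=\wt P_\lambda$. The trace of $T_\lambda$ is the nonzero linear form
$\tau=\sum_bP_{bb}w_b$. If $\lambda$ is simple, we require $\tau\ne0$; the vector
spanning $M_\lambda$ is nonzero on $U$ by (T2). If $\lambda$ is double, the
determinant of $T_\lambda$ is
\[
\Delta=\sum_{\{b,b'\}}(P_{bb}P_{b'b'}-P_{bb'}^2)\,w_bw_{b'}.
\]
Let $\tau_*$ and $\Delta_*$ arise by raising all coefficients to the $p$-th
power. Set all variables except $w_{b_1}$ and $w_{b_2}$ equal to zero. Since
$\wt c\ne1$ by \eqref{EQ:FROB}, $\Delta$ remains nonzero, and $\tau^2/\Delta$
becomes a Laurent polynomial with constant term $2/(1-\wt c)$. For
$\tau_*^2/\Delta_*$ the constant term is $2/(1-\wt c^{\,p})$. So $\Delta$ and
$\tau^2\Delta_*-\tau_*^2\Delta$ are nonzero polynomials, and we require that
they do not vanish. As $w_b\in\F_p$, this means that the value of
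$\tau^2/\Delta$ is not in $\F_p$. For the eigenvalues $e,e'$ of $T_\lambda$ we
have $\tau^2/\Delta=e/e'+e'/e+2$, and so $e/e'\notin\F_p$.

Finally, let $b\in U$, let $f$ be the $b$-th column of $P$, and let $v$ span the
line of vectors in $M_\lambda$ that vanish at $b$. Then $f\T f=P_{bb}\ne0$ and
$f\T v=0$. The standard bilinear form is nondegenerate on $M_\lambda$, whence
\[
P=\frac{ff\T}{f\T f}+\frac{vv\T}{v\T v}.
\]
If $v$ is an eigenvector of $T_\lambda$, then
$0=f\T T_\lambda v=\sum_jf_jv_jw_j$. This linear form is nonzero: if $f_jv_j=0$
for both $j=b_1$ and $j=b_2$, then the formula for $P$ gives $\wt c\in\{0,1\}$,
contrary to \eqref{EQ:FROB}. Requiring that these forms do not vanish completes
the proof of Claim \ref{CL:1}.

\begin{claim}\label{CL:2}
Suppose that the conclusion of Claim \ref{CL:1} holds, and let $k\ne0$. Then
$L_k$ has simple spectrum, its eigenvectors have no zero on $U$, and it has no
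eigenvalue in common with $L_l$ unless $l=\pm k$.
\end{claim}

We have $\wt\zeta=1$, so $\varpi=(1-\zeta)(1-\zeta^{-1})$ reduces to $0$, while
$(2-\zeta^j-\zeta^{-j})/\varpi$ lies in $\OO$ and reduces to $j^2$. By
\eqref{EQ:LK}, for every $k$ (including $0$) we can write
\[
L_k=5L+\varpi W_k,\qquad \wt W_k=k^2(AD+DA+14D).
\]
Let $L_k\psi=\mu\psi$, where $\psi$ is scaled so that its entries lie in $\OO$
and $\wt\psi\ne0$. For every $\lambda$,
\begin{equation}\label{EQ:PERT}
(\mu-5\lambda)P_\lambda\psi=\varpi P_\lambda W_k\psi.
\end{equation}
Choose $\lambda$ with $\wt P_\lambda\wt\psi\ne0$. Then
$\nu=(\mu-5\lambda)/\varpi\in\OO$. The differences of the eigenvalues of $5L$
are units, so $\lambda$ and $\nu$ are determined by $\mu$ alone, and
$\wt\psi\in M_\lambda$. Dividing \eqref{EQ:PERT} by $\varpi$, reducing, and
using that $AP_\lambda=P_\lambda A=(d-\lambda)P_\lambda$, we get
\begin{equation}\label{EQ:FIRST}
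\wt\nu\,\wt\psi=2k^2(d+7-\wt\lambda)\,T_\lambda\wt\psi.
\end{equation}
Here $d+7-\wt\lambda\ne0$ by (T1) and the choice of $p$. So for $k\ne0$, the
vector $\wt\psi$ is an eigenvector of $T_\lambda$, and $\psi$ has no zero on $U$.
An eigenspace of dimension at least $2$ would contain a nonzero algebraic vector
with a zero on $U$, so the spectrum is simple. If $\mu$ is also an eigenvalue of
$L_l$, then \eqref{EQ:FIRST} gives $\wt\nu\ne0$, hence $l\ne0$, and $k^2e=l^2e'$
for eigenvalues $e,e'$ of $T_\lambda$. By Claim \ref{CL:1} we have $e=e'$, and
so $l=\pm k$. This proves Claim \ref{CL:2}.

\medskip

We need one more property of the random choice. For $k\ne0$, call a node $b$
{\it fast} if $\cos(2\pi ka_b/p)<0$, and {\it bad} if it has fewer than $d/4$
fast neighbors.

\begin{claim}\label{CL:3}
With probability $1-o(1)$, for every $k\ne0$ there are at most $m/\sqrt d$ bad
nodes.
\end{claim}

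Fix $k$. The nodes are fast independently, with probability at least $0.45$. By
Hoeffding's Inequality, a node is bad with probability at most $e^{-0.08d}$. Let
$Y_b=e^{0.08}$ if $b$ is bad, and $Y_b=1$ otherwise. Each of the independent
variables $a_j$ affects only $d$ of the $Y_b$, so Finner's generalization of
H\"older's Inequality \cite{Fin} gives
$\E\prod_bY_b\le\prod_b(\E Y_b^d)^{1/d}\le2^{m/d}$. Hence the probability of
having more than $m/\sqrt d$ bad nodes is at most
\[
2^{m/d}e^{-0.08m/\sqrt d}\le e^{-0.05m/\sqrt d}\le e^{-0.05\sqrt m}=o(1/p).
\]
This proves Claim \ref{CL:3}.

\medskip

Fix the $a_b$ so that $G'$ is simple and the conclusions of all three claims
hold. By Claim \ref{CL:2}, each real eigenspace of $G'$ is of one of two kinds.
An {\it old} eigenspace is the pullback of an eigenspace of $G$. A {\it new}
eigenspace consists of the vectors
\begin{equation}\label{EQ:NEW}
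y(b,x)=\psi_b\Re(z\zeta^{kx})\qquad(z\in\C),
\end{equation}
where $k\ne0$ and $\psi$ is a fixed real eigenvector of $L_k$.

\medskip

\noindent{\it The graph $G'$ is tame.} It is connected, and (T2) holds with
$U\times\F_p$. The old eigenspaces inherit (T3). For a new one,
\eqref{EQ:ANGLE} applied to $(b,0)$ and $(b,1)$ with $b\in U$ gives the
irrational number $\cos^2(2\pi k/p)$. As for (T1), a rational eigenvalue of
$L_k$ $(k\ne0)$ would also be an eigenvalue of the conjugate matrix $L_{2k}$,
contrary to Claim \ref{CL:2}. An old eigenvalue $5\lambda$ cannot equal
$(5d+6)+7$, because $\lambda$ is an algebraic integer.

\medskip

\noindent{\it The graph $G'$ is binodal.} For old eigenvectors this follows from
the hypothesis on $G$, since the fibers are connected. Let $y\ne0$ be as in
\eqref{EQ:NEW}. The function $\Re(z\zeta^{kx})$ has sum $0$, and since $p$ is
odd, it has at most one zero.

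Suppose that $y(b,x)>0$ and $b'\in U$ is a neighbor of $b$. We show that the
nodal domain of $(b,x)$ meets the fiber over $b'$. If $\psi_b\psi_{b'}>0$, it
contains $(b',x)$. Otherwise, consider the maximal arc of the cycle $x\to x+a_b$
that contains $x$ and on which $y(b,\cdot)$ is positive. At least one of its
endpoints $x_0$ has a neighbor $x_1=x_0\pm a_b$ with $y(b,x_1)<0$. Then
$y(b',x_1)>0$, and $(b',x_1)$ is adjacent to $(b,x_0)$.

By (T2), it follows that every positive nodal domain meets every fiber over $U$.
Claim \ref{CL:3} and double counting show that at least
$(m-m/\sqrt d)/4>m/10$ nodes are fast, so there is a fast node $b\in U$. In its
fiber,
\[
y(b,x-a_b)+y(b,x+a_b)=2\cos(2\pi ka_b/p)\,y(b,x),
\]
and the coefficient on the right is negative. If the three values of $y$ here
were nonpositive, they would all be zero, which is impossible. So consecutive
positive nodes on the cycle are at most three steps apart, and hence adjacent.
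The positive nodes of this fiber therefore lie in one nodal domain, which must
be the only positive one.

\medskip

\noindent{\it The spectral gap.} The positive old eigenvalues are at least
$5\lambda_2(G)$. Let $k\ne0$, and let $B$ be the matrix with zero diagonal whose
other entries are the absolute values of those of $L_k$. Let $\rho$ be its
largest eigenvalue, with a nonnegative unit eigenvector $v$. Every eigenvalue of
$L_k$ is at least $5d-\rho$, so we may assume that $\rho\ge4.75d$.

We have $B\le5A$ entrywise, and $B_{bb'}\le3$ if $b'$ is fast. So all row sums
of $B$ are at most $5d$, and those of nodes that are not bad are at most $4.5d$.
Summing the entries of $\rho v=Bv$, we get
\[
4.75d\sum_bv_b\le4.5d\sum_bv_b+0.5d\sum_{b\text{ bad}}v_b.
\]
Hence $(\sum_bv_b)^2\le4(\sum_{b\text{ bad}}v_b)^2\le4m/\sqrt d$, and
\[
5d-\rho\ge5v\T Lv\ge5\lambda_2(G)\Big(1-\frac1m\Big(\sum_bv_b\Big)^2\Big)
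\ge5\Big(1-\frac4{\sqrt d}\Big)\lambda_2(G).
\]
This proves \eqref{EQ:GAP}.
\end{proof}

To keep the degree bounded, we can use Lemma \ref{LEM:LIFT} only a bounded number
of times, so we need an infinite supply of starting graphs. They are quotients of
Cayley graphs by a quarter turn, which forces every eigenvector of nonzero
frequency to contain two perpendicular waves.

\begin{lemma}\label{LEM:SEED}
There is a $d\ge1000$ such that for every sufficiently large prime
$q\equiv1\pmod4$ there is a tame binodal $d$-regular graph on $5q$ nodes.
\end{lemma}

\begin{proof}
Choose $\iota\in\F_q$ with $\iota^2=-1$, and let $z\mapsto[z]$ be the ring
homomorphism $\Z[i]\to\F_q$ with $[i]=\iota$. If $[z]=0$, then $q$ divides
$|z|^2$. Put $R=338$ and $S=\{[z]:~|z|\le R\}$. We assume that $q>4R^4$, so that
$|S|$ does not depend on $q$.

Let $H$ be the Cayley graph of $\F_q\times\Z_{20}$ generated by $(0,\pm2)$ and
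the nonzero elements of $S\times\{0,\pm1\}$. Its degree is $d=3|S|+1$. We call
the sets $\F_q\times\{t\}$ {\it layers}. The map $\gamma(x,t)=(\iota x,t+5)$ is
an automorphism of order $4$, and no two nodes of the same orbit are within
distance $2$. So the quotient $G=H/\langle\gamma\rangle$ is a connected simple
$d$-regular graph on $5q$ nodes, whose eigenvectors are the $\gamma$-invariant
eigenvectors of $H$.

\medskip

\noindent{\it The eigenspaces.} Write $\zeta=\zeta_q$. The character
$\zeta^{kx}e^{\pi iat/10}$ $(k\in\F_q,\ a\in\Z_{20})$ has eigenvalue
$d+1-\Lambda_{k,a}$, where
\[
\Lambda_{k,a}=\kappa_a\sum_{s\in S}\zeta^{ks}+2\cos\frac{\pi a}5,
\qquad \kappa_a=1+2\cos\frac{\pi a}{10}\ne0.
\]
Its sum over the powers of $\gamma$ is
\[
F_{k,a}(x,t)=e^{\pi iat/10}\sum_{j=0}^3i^{aj}\zeta^{k\iota^jx}.
\]
For $k=0$ this is nonzero only if $a\in\{0,\pm4,\pm8\}$. The three resulting
values of $\Lambda_{0,a}$ are distinct, and exceed $6$ in absolute value.

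Let $k\ne0$. Any $q-1$ distinct powers of $\zeta$ are linearly independent over
$\Q(\zeta_{20})$. Hence $\Lambda_{k,a}$ is irrational, and $F_{k,a}(x,t)\ne0$ for
$x\ne0$. For the same reason, $\Lambda_{k,a}=\Lambda_{l,a'}$ implies $lS=kS$ and
$\kappa_{a'}=\kappa_a$, so that $a'=\pm a$. In this case all powers of $l/k$ lie
in $S$. Write $l/k=[z]$ with $0<|z|\le R$. If $|z|>1$, then $R<|z^j|\le R^2$ for
some $j$, and $[z^j]\in S$ contradicts $q>4R^4$. So $l/k$ is a power of $\iota$,
and $F_{l,a}$ is a multiple of $F_{k,a}$.

Thus every eigenspace is spanned by one vector $F_{k,a}$ (if $a\in\{0,10\}$), or
by two orthogonal vectors $F_{k,a}$ and $\ol{F_{k,a}}$.

\medskip

\noindent{\it The graph $G$ is tame.} We have verified (T1), and (T2) holds for
the set of nodes with $x\ne0$. Consider a double eigenvalue. If $5\nmid a$, then
\eqref{EQ:ANGLE} applied to $(1,0)$ and $(1,4)$ gives $\cos^2(2\pi a/5)$, an
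irrational element of $\Q(\zeta_5)$. For the remaining case $a=\pm5$, and for
later use, put
\[
\theta(x)=(\theta_1,\theta_2)=\frac{2\pi}q(kx,k\iota x)\in(\R/2\pi\Z)^2.
\]
We identify $(\theta_1,\theta_2)$ with $\theta_1-i\theta_2\in\C$. Then
\begin{equation}\label{EQ:MODULE}
\theta([z]x)=z\,\theta(x)\qquad(z\in\Z[i]).
\end{equation}
The points $\theta(x)$ lift to a lattice in $\C$ that is invariant under a
quarter turn, so it is a square lattice, with mesh $2\pi/\sqrt q$.

Now $F_{k,5}(x,0)=2i(\sin\theta_1+i\sin\theta_2)$. So for the nodes $(x,0)$ and
$(2x,0)$ with $x\ne0$, formula \eqref{EQ:ANGLE} gives $h(\theta(x))$, where $h$
is the squared cosine of the angle between $(\sin\theta_1,\sin\theta_2)$ and
$(\sin2\theta_1,\sin2\theta_2)$. These $q-1$ numbers are conjugate elements of
$\Q(\zeta_q)$. The function $h$ is continuous at $(\pi/4,\pi/4)$ and at
$(\pi/2,\pi/4)$, with values $1$ and $1/3$. For large $q$, the conjugates are
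therefore not all equal, and so they are irrational. This proves (T3).

\medskip

\noindent{\it The graph $G$ is binodal.} If $k=0$, the eigenvector is constant on
the layers. The layers are connected, and any two of their five images in $G$ are
adjacent, so this case is clear. Let $y$ be a real eigenvector with $k\ne0$. Then
$y(x,t)=u_t(\theta(x))$, where
\[
u_t(\theta)=\alpha_t\cos(\theta_1+\phi_t)+\beta_t\cos(\theta_2+\phi'_t)
\qquad(\alpha_t,\beta_t\ge0).
\]
Invariance under $\gamma$ gives $\alpha_{t+5}=\beta_t$ and
$\beta_{t+5}=\alpha_t$.

If no $u_t$ is identically zero, let $J=\Z_{20}$. Otherwise we may assume, by
shifting $t$, that $u_0=0$. Then $a\notin\{0,10\}$, and the recurrence
$u_{t-1}+u_{t+1}=2\cos(\pi a/10)u_t$ gives
$u_t=u_1\sin(\pi at/10)/\sin(\pi a/10)$. Since $u_5=0$, the number $a$ is even.
So $u_1,\dots,u_4$ are nonzero, and $u_6=\pm u_1$ implies $\alpha_t=\beta_t$ for
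all $t$. In this case let $J=\{1,2,3,4\}$. In both cases it suffices to connect
the positive nodes of the layers in $J$. Also in both cases, there are
consecutive indices $t_1,t_2\in J$ with $\alpha_{t_1}\ge\beta_{t_1}$ and
$\alpha_{t_2}\le\beta_{t_2}$.

We first solve a continuous version of the problem. For $t\in J$, let
$Z_t=\{\theta\in\R^2:~u_t(\theta)\ge0\}$. We may move along paths in any $Z_t$,
and pass from $Z_t$ to $Z_{t\pm1}$ at a common point.

\begin{claim}\label{CL:4}
Any two pairs $(\theta,t)$ with $t\in J$ and $\theta\in Z_t$ are joined by such
moves.
\end{claim}

Suppose that $\alpha_t\ge\beta_t$; the other case is symmetric. Translate the
coordinates so that $u_t=\alpha_t\cos\theta_1+\beta_t\cos\theta_2$. Then $Z_t$
contains the vertical lines $\theta_1\in2\pi\Z$, and every point of $Z_t$ is
joined in $Z_t$ to the nearest of them. From the line $\theta_1=0$ we can move
horizontally to both points $\pm(\pi/2,\pi/2)$, and similarly from the other
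lines. Every $u_{t'}$ changes sign under translation by $(\pi,\pi)$, so one of
these two points lies in $Z_{t'}$. Hence we can always pass to a neighboring
layer in $J$, and eventually reach a vertical line contained in $Z_{t_1}$. All
these lines cross a horizontal line contained in $Z_{t_2}$. This proves Claim
\ref{CL:4}.

\begin{claim}\label{CL:5}
Let $t\in J$, $\theta\in Z_t$ and $0<\eps\le1$. Then $u_t$ is positive on an open
square of side $\eps$ that lies within distance $3\eps$ of $\theta$.
\end{claim}

After translating, reflecting and possibly interchanging the coordinates, we have
$u_t=\alpha\cos\theta_1+\beta\cos\theta_2$ with $\alpha\ge\beta$, $\alpha>0$ and
$\theta\in[0,\pi]^2$. If $\theta_1\ge2\eps$, take the square
$(\theta_1-2\eps,\theta_1-\eps)\times(\theta_2-\eps,\theta_2)$. Compared with
their values at $\theta$, the first cosine gains more than $1-\cos\eps$ on this
square, and the second loses at most $1-\cos\eps$. If $\theta_1<2\eps$, take
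$(0,\eps)\times(\theta_2-2\eps,\theta_2-\eps)$. There the first cosine exceeds
$\cos\eps$, and the second is at least $-\cos\eps$. This proves Claim \ref{CL:5}.

\medskip

To return to the graph, divide the torus into $18^2$ equal squares. Among the
$19^2$ points $\theta([j_1+ij_2])$ $(0\le j_1,j_2\le18)$, two lie in the same
square. Taking their difference, we get $g\in\Z[i]$ with $0<|g|<26$ such that
$\theta([g])$ is represented by some $\eta\in\C$ with $0<|\eta|<1/2$. Let the
point $\eta z$ of the square lattice $\eta\Z[i]$ represent $[gz]\in\F_q$. Every
element of $\F_q$ is represented, and $y([gz],t)=u_t(\eta z)$ by
\eqref{EQ:MODULE}. Since $R=13\cdot26$, lattice points at distance at most
$13|\eta|$, taken in the same layer or in consecutive layers, represent equal or
adjacent nodes of $H$.

Take two positive nodes in the layers of $J$, join their representatives by Claim
\ref{CL:4}, and subdivide this route into steps of length at most $|\eta|$. An
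open square of side $2|\eta|$ contains a lattice point. So by Claim \ref{CL:5},
every intermediate point can be moved by at most $6|\eta|$ to a lattice point at
which the respective $u_t$ is positive. This gives a walk in $H_y^+$ between the
two nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
Start with a tame binodal graph $G_0$ of degree $d_0\ge1000$ on sufficiently many
nodes, and apply Lemma \ref{LEM:LIFT} repeatedly. We get binodal graphs $G_j$ of
degree $d_j=5^j(d_0+3/2)-3/2$, whose numbers of nodes satisfy
\begin{equation}\label{EQ:TOWER}
n_{j+1}^{1/4}\ge\exp\big(n_j^{1/3}/4\big)\ge\exp\big(n_j^{1/4}\big).
\end{equation}

(a) Take $G_0$ from Lemma \ref{LEM:SEED}. Like every connected graph, it
satisfies $\lambda_2(G_0)\ge n_0^{-2}$, and by \eqref{EQ:GAP} we have
$\lambda_2(G_j)\ge n_0^{-2}$ for all $j$. By \eqref{EQ:TOWER},
$\log^{(r)}n_{r+1}\ge\exp(n_0^{1/4})\ge n_0^2$ if $n_0$ is large. So $G_{r+1}$
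has the required properties. Its degree does not depend on $q$, and there are
infinitely many choices of $q$.

(b) Fix a large prime $q$, let $\ell=\lfloor q/3\rfloor$, and let $G_0$ be the
Cayley graph of $\F_q$ generated by $\pm1,\dots,\pm\ell$. Its nonzero eigenvalues
are $2\ell+1-\delta_k$ $(k\ne0)$, where
\[
\delta_k=\sum_{s=-\ell}^{\ell}\zeta_q^{ks}
=\frac{\sin((2\ell+1)\pi k/q)}{\sin(\pi k/q)}.
\]
Here $\delta_1\sim\sqrt3q/(2\pi)$, while
$|\delta_k|\le1/\sin(2\pi/q)\sim q/(2\pi)$ for $k\ne0,\pm1$. By algebraic
conjugation, $\delta_k=\delta_l$ holds only for $l=\pm k$, and all these numbers
are irrational. Together with \eqref{EQ:ANGLE}, this shows that $G_0$ is tame.
We also see that $\lambda_2(G_0)\ge d_0/2$.

A nonconstant eigenvector has the form $\Re(z\zeta_q^{kx})$, so it is nonpositive
at no more than $(q+1)/2<2\ell$ nodes. These cannot contain two disjoint runs of
$\ell$ consecutive nodes, and hence $G_0$ is binodal.

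Put $\gamma_j=\lambda_2(G_j)/d_j$. By \eqref{EQ:GAP},
\[
\gamma_{j+1}\ge\Big(1-\frac6{\sqrt{d_j}}\Big)\min\Big\{\frac1{20},\gamma_j\Big\}.
\]
We may assume that $d_0\ge10^4$. Then $\sum_j6/\sqrt{d_j}<1/5$, and so
$\gamma_j\ge1/25$ for all $j$. Finally, \eqref{EQ:TOWER} gives $j\le\log^*n_j$,
which yields the bound on the degree.
\end{proof}

We record the answer to the question we started with.

\begin{corollary}
Let $\nu_d(n)$ be the largest integer such that every connected graph with at
least $n$ nodes and maximum degree at most $d$ has a Laplacian eigenvector with
at least $\nu_d(n)$ nodal domains. If $d$ exceeds an absolute constant, then
$\nu_d(n)=2$ for all $n\ge2$.
\end{corollary}

By the easy direction of Cheeger's Inequality, part (b) has the following
combinatorial form.

\begin{corollary}
There are infinitely many binodal regular graphs of degree $d=O(5^{\log^*n})$ in
which at least $d|S|/50$ edges leave every set $S$ of at most $n/2$ nodes.
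\end{corollary}

\section{Examples}

Translation symmetry alone does not make a sparse graph binodal. Our first
example shows that the quarter turn in Lemma \ref{LEM:SEED} cannot be left out.

\begin{example}
Let $G$ be a connected Cayley graph of degree $d$ of an abelian group of order
$n>2^d$, and let $Q$ be the largest integer with $Q^d<n$. By the Pigeonhole
Principle, there is a character $\chi\ne1$ with $|\arg\chi(s)|<2\pi/Q$ for every
generator $s$. Put $h=\lfloor Q/2\rfloor$, and consider the eigenvector
$y=\Re\chi^h$. The zeros of $\cos h\theta$ divide the circle into $2h$ open arcs
of length at least $2\pi/Q$. Each of them contains a value of $\chi$, and no edge
jumps over any of them. So $y$ has at least $2h\ge n^{1/d}-2$ nodal domains. In
particular, a binodal Cayley graph of an abelian group has degree at least
$\log_4n$.
\end{example}

One might hope to remove the dependence on $n$ in Theorem \ref{THM:MAIN}(b) by
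taking a single lift with a huge prime. This fails, and so this kind of lift
needs an unbounded number of rounds, of the order of $\log^*n$.

\begin{example}
In the construction of Lemma \ref{LEM:LIFT}, suppose that $p>100^m$. Whatever the
elements $a_b$ are, the Pigeonhole Principle gives a $k\ne0$ such that every
$ka_b/p$ is within $1/100$ of an integer. The entries of $L_{2k}$ on the edges of
$G$ are then negative, so $L_{2k}$ has a positive eigenvector $\psi$. Along an
edge of $G'$, the quantity $kx/p$ changes by at most $3/100$ modulo $1$. Hence the
eigenvector $\psi_b\cos(4\pi kx/p)$ has at least four nodal domains.
\end{example}

\end{document}
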